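\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\sq}{\subseteq}
\newcommand{\wt}{\widetilde}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Infinite powers of minimal groups without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dikranjan and Uspenskij characterized the sequentially complete minimal Abelian groups whose infinite powers are minimal. We remove commutativity: an infinite power $G^\kappa$ of a sequentially complete minimal group is minimal if and only if $\wt G^\kappa$ is minimal and $G$ contains the connected component of the centre of its completion $\wt G$. This settles the countably compact case where, unlike for Abelian groups, non-minimal powers exist in ZFC. The condition on $\wt G^\kappa$ leads to Uspenskij's question whether products of complete minimal groups are minimal. We answer it negatively, in ZFC, by building a locally compact minimal group, and also a complete metrizable one, whose countable power is not minimal. On the other hand, we prove that every product of Polish minimal groups is minimal.
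\end{abstract}

\maketitle

\section{Introduction}

We write $\Z$, $\Q$ and $\T$ for the integers, the rationals and the circle group, $\Z(n)$ for the cyclic group of order $n$, $\Z(p^\infty)$ for the Pr\"ufer group, and $\K$ for the compact Pontryagin dual of the discrete group $\Q$.

Groups are not assumed to be Abelian. Topological groups are Hausdorff, but an auxiliary \emph{group topology} need not be. For a topological group $G$ we denote by $Z(G)$ its centre, by $c(G)$ the connected component of the identity, and by $\wt G$ its completion in the two-sided uniformity. The group $G$ is \emph{complete} if $G=\wt G$, and \emph{sequentially complete} if it is sequentially closed in $\wt G$.

\subsection{Minimal groups and their powers}

A topological group is \emph{minimal} if it has no strictly coarser Hausdorff group topology \cite{St,Do}. Minimality passes to direct factors, but not to products \cite{Do}; see \cite{DPS,DM} for the extensive work on this problem. Dikranjan and Shakhmatov \cite{DS} asked whether $G^\omega$ is minimal for every countably compact minimal Abelian group $G$. The $\omega$-bounded case was treated in \cite{DTo}, and the full answer is contained in the following theorem.

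\begin{theorem}[{Dikranjan and Uspenskij \cite[Theorem A]{DU}}]\label{DU}
Let $G$ be a sequentially complete minimal Abelian group. Then $G^\omega$ is minimal if and only if all powers of $G$ are minimal, if and only if $c(\wt G)\sq G$.
\end{theorem}

It is also shown in \cite{DU} that these conditions fail for some such $G$ precisely when there is a measurable cardinal. Much of the underlying structure theory breaks down for non-Abelian groups \cite[\S 6]{DHP}. Nevertheless, Theorem \ref{DU} has a counterpart for arbitrary groups.

\begin{thmA}
Let $G$ be a sequentially complete minimal group and let $\kappa$ be an infinite cardinal. Then $G^\kappa$ is minimal if and only if $\wt G^\kappa$ is minimal and $c(Z(\wt G))\sq G$.
\end{thmA}

When $\wt G$ is compact, the condition on $\wt G^\kappa$ is automatic. Since minimal Abelian groups are precompact, the next corollary contains Theorem \ref{DU}.

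\begin{corollary}\label{precompact}
Let $G$ be a precompact sequentially complete minimal group, for instance a countably compact minimal group. Then the following are equivalent:
\begin{itemize}
\item[(a)] all powers of $G$ are minimal;
\item[(b)] $G^\omega$ is minimal;
\item[(c)] $G$ contains $c(Z(\wt G))$.
\end{itemize}
\end{corollary}

Large cardinals are no longer needed to violate these conditions.

\begin{thmB}
There is a connected $\omega$-bounded minimal group $G$ of weight $\omega_1$, with compact centre, such that $G^\omega$ is not minimal.
\end{thmB}

The weight is the least possible, as countably compact metrizable groups are compact. The example also shows that (c) cannot be replaced by a condition on the group $Z(G)$ alone.

\subsection{Products of complete minimal groups}

One would like to drop precompactness from Corollary \ref{precompact}. By Theorem A, this is the same as asking that all powers of complete minimal groups be minimal. That is the second part of an old problem of Uspenskij.

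\begin{question}[{see \cite[Question 3.4]{DU}}]\label{Usp}
Is every product of complete minimal groups minimal? Is this true at least for powers?
\end{question}

The answer is positive for finite products \cite{EDS}, for Abelian groups \cite{PS}, and for many locally compact groups \cite{RS}. Megrelishvili \cite[Theorem 1.15]{Me} proved that all products of minimal groups with trivial centre are minimal. The locally compact and the Weil-complete cases of Question \ref{Usp} are singled out as open in \cite{DU}. Our main result answers all these versions negatively, in ZFC.

\begin{thmC}
There are minimal groups $G_1$ and $G_2$ of weight $\omega_2$ such that neither $G_1^\omega$ nor $G_2^\omega$ is minimal, and
\begin{itemize}
\item[(a)] $G_1$ is locally compact and totally disconnected, and $|Z(G_1)|=2$;
\item[(b)] $G_2$ is metrizable and Weil-complete.
\end{itemize}
Under the Continuum Hypothesis, both groups can be taken of weight $\omega_1$.
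\end{thmC}

So the implication (c) $\to$ (b) of Corollary \ref{precompact} fails for locally compact groups, and Megrelishvili's theorem fails as soon as a centre of order two is allowed. No counterexample has countable weight:

\begin{thmD}
Every product of Polish minimal groups is minimal. More generally, a product of minimal groups is minimal if each factor is Polish, or compact, or has trivial centre.
\end{thmD}

By Theorem C, ``Polish'' cannot be weakened to ``complete and metrizable''. The two theorems together give:

\begin{corollary}\label{CH}
Under the Continuum Hypothesis, $\omega_1$ is the least weight of a complete minimal group having a non-minimal power.
\end{corollary}

The paper is organized as follows. Background is collected in \S\ref{back}. In \S\ref{AB} we deduce Theorem A from Theorem \ref{DU} and prove Theorem B. Theorem C is proved in \S\ref{C}; its core is the group $E$ of Lemma \ref{E}, obtained from a colouring theorem of Shelah. Theorem D is proved in \S\ref{D}, the key point being Proposition \ref{Polish}. Section \ref{final} describes what remains open.

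\subsection*{Notation and terminology}
We put $[x,y]=xyx^{-1}y^{-1}$. A group $G$ is \emph{precompact} if $\wt G$ is compact, \emph{Weil-complete} if it is complete in its left uniformity, and \emph{$\omega$-bounded} if each countable subset lies in a compact subgroup. Weil-complete groups are complete, and the Polish groups are the complete groups of countable weight. Every $\omega$-bounded group is countably compact, and countably compact groups are precompact and sequentially complete. A subgroup $H$ of $G$ is \emph{essential} if $H\cap N\ne\{1\}$ for each non-trivial closed normal subgroup $N$ of $G$. A \emph{neighbourhood} is a neighbourhood of the identity. For sets of ordinals, $s<t$ means that every element of $s$ is smaller than every element of $t$.

\section{Proofs of the main results}

\subsection{Background on minimality}\label{back}

We use the following standard results; see \cite{DPS,DM}.

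\begin{fact}\label{facts}
\begin{itemize}
\item[(1)] {\rm \cite{B,St}} A dense subgroup $H$ of a topological group $G$ is minimal if and only if $G$ is minimal and $H$ is essential in $G$.
\item[(2)] {\rm \cite{PS}} Minimal Abelian groups are precompact.
\item[(3)] The centre of a minimal group is minimal. Hence, by {\rm (2)}, the centre of a complete minimal group is compact.
\item[(4)] {\rm (Merson's lemma)} If $\sigma\sq\tau$ are group topologies on $G$ that induce the same topology on a subgroup $N$ and the same quotient topology on $G/N$, then $\sigma=\tau$.
\end{itemize}
\end{fact}

The proof of Theorem D needs a relative form of (2).

\begin{lemma}\label{relPS}
Let $A$ be a topological Abelian group that is not precompact, and let $f:A\to P$ be a continuous homomorphism into a compact group. Then $A$ has a strictly coarser Hausdorff group topology for which $f$ is still continuous.
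\end{lemma}

\begin{proof}
By Fact \ref{facts}(2), $\wt A$ is not minimal. So there is a continuous injective homomorphism $j:\wt A\to B$ into a complete group which is not an embedding. Let $\wt f:\wt A\to P$ extend $f$. The topology induced on $A$ by $(j,\wt f)$ is Hausdorff, is coarser than the given one, and makes $f$ continuous. If it were the given one, then $(j,\wt f)$ would embed $\wt A$ as a closed subgroup of $B\times P$. The projection $B\times P\to B$ is a closed map, so $j$ would be closed, hence an embedding. This is a contradiction.
\end{proof}

\subsection{Proof of Theorems A and B}\label{AB}

The centre of $G$ need not be dense in the centre of $\wt G$. We therefore first free Theorem \ref{DU} from density.

\begin{lemma}\label{nondense}
Let $H$ be a sequentially closed essential subgroup of a compact Abelian group $C$, and let $\kappa\ge\omega$. Then $H^\kappa$ is essential in $C^\kappa$ if and only if $c(C)\sq H$.
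\end{lemma}

\begin{proof}
Let $D$ be the closure of $H$. By Fact \ref{facts}(1), $H$ is minimal, and it is sequentially complete. By Theorem \ref{DU} and Fact \ref{facts}(1), $H^\kappa$ is essential in $D^\kappa$ if and only if $c(D)\sq H$. Now $H^\kappa$ is essential in $C^\kappa$ exactly when $H^\kappa$ is essential in $D^\kappa$ and $D^\kappa$ is essential in $C^\kappa$. So it suffices to show that $D^\kappa$ is essential in $C^\kappa$ if and only if $c(C)\sq D$.

Let $X$ be the dual of $C$ and $Y\le X$ the annihilator of $D$. By duality, the essentiality of $D$ means that $Y$ does not map onto any non-zero quotient of $X$. Every non-zero Abelian group maps onto some $\Z(p)$ or $\Z(p^\infty)$, and the latter group is divisible. So the essentiality of $D$ is equivalent to:
\begin{itemize}
\item[$(*)$] for every prime $p$, $Y\sq pX$ and $Y$ has no quotient isomorphic to $\Z(p^\infty)$.
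\end{itemize}
Likewise, $D^\kappa$ is essential in $C^\kappa$ if and only if the direct sums $Y^{(\kappa)}\le X^{(\kappa)}$ satisfy $(*)$. The first half of $(*)$ clearly passes to these sums.

If $Y$ is not torsion, then $Y^{(\kappa)}$ has a free subgroup of infinite rank, and hence maps onto $\Z(p^\infty)$. Suppose that $Y$ is torsion. An unbounded Abelian $p$-group maps onto $\Z(p^\infty)$, because its dual is not torsion, by Baire's theorem, and so contains a copy of the $p$-adic integers. Thus, by $(*)$, all primary components of $Y$ are bounded. The same is then true of $Y^{(\kappa)}$, which therefore has no Pr\"ufer quotient. Finally, $Y$ is torsion if and only if $C/D$ is totally disconnected, that is, $c(C)\sq D$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
Put $K=\wt G$, $C=Z(K)$ and $H=G\cap C$. By Fact \ref{facts}, $K$ is minimal, $G$ is essential in $K$, and $C$ is compact. All subgroups of $C$ are normal in $K$, so $H$ is essential in $C$. It is also sequentially closed in $C$.

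Let $N$ be a closed normal subgroup of $K^\kappa$ not contained in $C^\kappa$. Some element of $N$ fails to commute with an element of one of the factors. Their commutator shows that $N$ meets this factor non-trivially. Since $G$ is essential in $K$, we get $N\cap G^\kappa\ne\{1\}$. Consequently $G^\kappa$ is essential in $K^\kappa$ if and only if $H^\kappa$ is essential in $C^\kappa$. By Lemma \ref{nondense}, this means $c(C)\sq G$. Now apply Fact \ref{facts}(1) to $G^\kappa\le K^\kappa$.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
We modify the familiar $\Sigma$-product construction. Let $q:\K\to\T$ be the surjection dual to the inclusion $\Z\to\Q$, and identify $\T$ with a subgroup of the simple group $SO(3)$. Put $K=\K\times SO(3)^{\omega_1}$. For countable $S\sq\omega_1$ let
$$
G_S=\{(x,y)\in K: y_\alpha=q(x)\text{ for all }\alpha\notin S\}\cong\K\times SO(3)^S,
$$
and let $G=\bigcup_S G_S$. The groups $G_S$ are compact and connected, and any countably many of them lie in a single one. So $G$ is a connected $\omega$-bounded subgroup of $K$. It is dense, whence $\wt G=K$ and $G$ has weight $\omega_1$. We have $Z(K)=\K$ and $Z(G)=G\cap\K=\ker q$.

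Let $N$ be a non-trivial closed normal subgroup of $K$. If $N\not\sq\K$, then $N$ meets one of the factors $SO(3)$ non-trivially, and that factor lies in $G$. If $N\sq\K$ and $N\cap\ker q$ were trivial, then $N$ would be isomorphic to a non-trivial closed subgroup of $\T$. This is impossible, as $\K$ is torsion-free. Thus $G$ is essential in $K$, hence minimal. Since $c(Z(K))=\K\not\sq G$, Theorem A shows that $G^\omega$ is not minimal.
\end{proof}

\subsection{Proof of Theorem C}\label{C}

In this subsection $\kappa=\omega_2$; under the Continuum Hypothesis one may take $\kappa=\omega_1$ instead. A sequence $(a_\xi)_{\xi<\kappa}$ of non-empty finite subsets of $\kappa$ is \emph{increasing} if $a_\xi<a_\eta$ whenever $\xi<\eta$. We write $a(0)<a(1)<\cdots$ for the elements of a finite set $a\sq\kappa$.

The following principle is known as ${\rm Pr}_1(\kappa,\kappa,\kappa,\omega)$. It is due to Shelah \cite[Theorem 1.1]{Sh} for $\omega_2$, and to Galvin \cite{Ga} for $\omega_1$ under the Continuum Hypothesis (see also \cite[\S1]{RZ}).

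\begin{fact}\label{Pr}
There is a map $\psi:[\kappa]^2\to\kappa$ such that, for every increasing sequence $(a_\xi)_{\xi<\kappa}$ and every $\gamma<\kappa$, there are $\xi<\eta$ with $\psi(\alpha,\beta)=\gamma$ for all $\alpha\in a_\xi$ and $\beta\in a_\eta$.
\end{fact}

The next lemma follows by arguments that are standard in the theory of such colourings.

\begin{lemma}\label{colour}
There is a colouring $\varphi:[\kappa]^2\to\omega\cup\{\infty\}$ with the following properties.
\begin{itemize}
\item[(a)] For every increasing sequence $(a_\xi)_{\xi<\kappa}$ of $n$-element sets and every $h:n\times n\to\omega\cup\{\infty\}$, there are $\xi<\eta$ with $\varphi(a_\xi(j),a_\eta(k))=h(j,k)$ for all $j,k<n$.
\item[(b)] For every finite $F\sq\kappa$, the set
$$F^\perp=\{\beta<\kappa:\alpha<\beta\text{ and }\varphi(\alpha,\beta)=\infty\text{ for all }\alpha\in F\}$$
is unbounded in $\kappa$.
\end{itemize}
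\end{lemma}

\begin{proof}
Write $\kappa=\lambda^+$ and fix distinct $r_\alpha\in2^\lambda$ for $\alpha<\kappa$. List as $(s_\gamma,f_\gamma)_{\gamma<\kappa}$, with repetitions, all pairs consisting of a finite $s\sq\lambda$ and a map $f:2^s\times2^s\to\omega\cup\{\infty\}$. For $\alpha<\beta$ put
$$\varphi(\alpha,\beta)=f_\gamma(r_\alpha|s_\gamma,\,r_\beta|s_\gamma),\qquad\text{where }\gamma=\psi(\alpha,\beta).$$
Given $(a_\xi)$ and $h$, pass to a subsequence of length $\kappa$ for which there are a finite $s$ and distinct $t_0,\dots,t_{n-1}\in2^s$ with $r_{a_\xi(j)}|s=t_j$ for all $\xi$ and $j$. Choose $\gamma$ with $s_\gamma=s$ and $f_\gamma(t_j,t_k)=h(j,k)$ for all $j,k$. Then Fact \ref{Pr} gives (a).

Call $F$ bad if $F^\perp$ is bounded. If every final segment of $\kappa$ contained a bad set, we could build an increasing sequence $(a_\xi)_{\xi<\kappa}$ of bad sets with $a_\xi^\perp<a_\eta$ for $\xi<\eta$, and thin it out to sets of one size. This contradicts (a) for $h\equiv\infty$. So some final segment contains no bad set. Restrict $\varphi$ to it and identify it with $\kappa$.
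\end{proof}

Shelah and Stepr\=ans \cite{SS} used strong colourings to produce extraspecial groups without large Abelian subgroups, and item (c) below follows their idea. The additional difficulty is to combine (c) with the endomorphism in (b).

\begin{lemma}\label{E}
There are a group $E$ of size $\kappa$, a central element $z\in E$ of order two, an endomorphism $\chi$ of $E$, and subgroups $E_F$, indexed by the finite sets $F\sq\kappa$, such that:
\begin{itemize}
\item[(a)] $E_{F'}\sq E_F$ for $F\sq F'$, $\bigcap_FE_F=\{1,z\}$, and each element of $E$ is centralized by some $E_F$;
\item[(b)] $\chi(z)=1$, $\chi(E_F)\sq E_F$, and $\chi^n(E_F)\ne\{1\}$ for all $F$ and $n$;
\item[(c)] if a set $U\sq E$ meets $E_F\setminus\{1,z\}$ for every $F$, then $z=[x,y]$ for some $x,y\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s\sq\kappa$ be finite and non-empty, and let $i<\omega$. Call $s$ an \emph{$i$-clique} if all pairs from $s$ have colour $<i$; thus singletons are $i$-cliques for all $i$. Call $s$ \emph{$i$-terminal} if $|s|\ge2$, the pair $\{\min s,\max s\}$ has colour $i$, and all other pairs from $s$ have colour $<i$.

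Let $R$ be the vector space over the two-element field whose basis consists of a symbol $\zeta$ and the symbols $u_{s,i}$, where $s$ is an $i$-clique. For any finite non-empty $s$ put
$$
\langle s\rangle_i=\begin{cases}u_{s,i}&\text{if $s$ is an $i$-clique},\\ \zeta&\text{if $s$ is $i$-terminal},\\ 0&\text{otherwise}.\end{cases}
$$
Define a bilinear product on $R$ by $\zeta R=R\zeta=0$ and
\begin{equation}\label{mult}
\langle s\rangle_i\langle t\rangle_j=\begin{cases}\langle s\cup t\rangle_i&\text{if $i=j$ and $s<t$},\\ 0&\text{otherwise},\end{cases}
\end{equation}
for $i$-cliques $s$ and $j$-cliques $t$. Then (\ref{mult}) holds for all $s$ and $t$. Indeed, let $i=j$ and $s<t$, and suppose that $s$ or $t$ contains a pair of colour $\ge i$. This pair is not $\{\min s,\max t\}$, so both sides vanish. It follows that either bracketing of $\langle r\rangle_i\langle s\rangle_j\langle t\rangle_k$ gives $\langle r\cup s\cup t\rangle_i$ if $i=j=k$ and $r<s<t$, and gives $0$ otherwise. So $R$ is an associative algebra.

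For $w\in R$ let $\supp w$ be the union of the sets $s$ such that some $u_{s,i}$ occurs in $w$. By (\ref{mult}), $w^{n+2}=0$ for $n=|\supp w|$. Hence $E=1+R$ is a group inside the unitization of $R$. Put
$$z=1+\zeta,\qquad E_F=\{1+w:\supp w\sq F^\perp\}.$$
The elements supported in a given set form a subalgebra, so $E_F$ is a subgroup.

(a) If $\supp w\sq F$ and $\supp w'\sq F^\perp$, then $ww'=w'w=0$. So $E_F$ centralizes $1+w$. The other two assertions are clear.

(b) Define a linear map $\chi:R\to R$ by $\chi(\zeta)=\chi(u_{s,0})=0$ and $\chi(u_{s,i+1})=\langle s\rangle_i$. Then
$$\chi(\langle s\rangle_0)=0\quad\text{and}\quad\chi(\langle s\rangle_{i+1})=\langle s\rangle_i\quad\text{for all }s.$$
Indeed, a set that is not an $(i+1)$-clique contains a pair of colour $>i$, and then both sides of the second equation vanish. By (\ref{mult}), $\chi$ is multiplicative. So $1+w\mapsto1+\chi(w)$ is an endomorphism of $E$, which we also call $\chi$. It kills $z$ and does not enlarge supports. For $\beta\in F^\perp$ we have $\chi^n(1+u_{\{\beta\},n})=1+u_{\{\beta\},0}\ne1$.

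(c) Since $\{\alpha\}^\perp$ lies above $\alpha$ and $\kappa$ is regular, we can choose $x_\xi=1+w_\xi\in U$, for $\xi<\kappa$, whose supports $a_\xi=\supp w_\xi$ form an increasing sequence. Among the sets $s$ such that some $u_{s,i}$ occurs in $w_\xi$, let $s_\xi$ be minimal under inclusion. Let $i_\xi$ be the largest $i$ such that $u_{s_\xi,i}$ occurs in $w_\xi$. After thinning out, the size of $a_\xi$, the position of $s_\xi$ in $a_\xi$, and $i=i_\xi$ do not depend on $\xi$. By Lemma \ref{colour}(a), there are $\xi<\eta$ such that on $a_\xi\times a_\eta$ the colouring $\varphi$ equals
\begin{itemize}
\item $i$ at $(\min s_\xi,\max s_\eta)$,
\item $0$ at the other points of $s_\xi\times s_\eta$,
\item $\infty$ outside $s_\xi\times s_\eta$.
\end{itemize}
The set $s_\xi\cup s_\eta$ is $i$-terminal; note that for $i=0$ both $s_\xi$ and $s_\eta$ are singletons.

Suppose that $u_{s,j}$ occurs in $w_\xi$, that $u_{t,j}$ occurs in $w_\eta$, and that their product is non-zero. No pair in $s\times t$ has colour $\infty$, so $s\sq s_\xi$ and $t\sq s_\eta$. By minimality, $s=s_\xi$ and $t=s_\eta$, and hence $j\le i$. As $s\cup t$ contains a pair of colour $i$, also $j\ge i$. Therefore $w_\xi w_\eta=\zeta$. On the other hand $w_\eta w_\xi=0$, because $a_\xi<a_\eta$. Thus $x_\xi x_\eta=z\,x_\eta x_\xi$.
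\end{proof}

By Lemma \ref{E}(a), the subgroups $E_F$ form a base of neighbourhoods for a non-Hausdorff group topology $\nu$ on $E$.

\begin{corollary}\label{rigid}
The only Hausdorff group topology on $E$ finer than $\nu$ is the discrete one.
\end{corollary}

\begin{proof}
Such a topology has a neighbourhood $U$ such that $z\notin U$ and $z\ne[x,y]$ for all $x,y\in U$. By Lemma \ref{E}(c), $U\cap E_F=\{1\}$ for some $F$.
\end{proof}

We next attach to $E$ a normal subgroup that forces every coarser topology to refine $\nu$. Let $\Omega$ be the disjoint union of the coset spaces $E/E_F$, so that $|\Omega|=\kappa$. The stabilizers of the action of $E$ on $\Omega$ are $\nu$-open and include all the $E_F$. The kernel of the action is $\{1,z\}$.

Let $N_1=S_3^\Omega$, where $S_3$ is the symmetric group of degree three. Let $N_2$ be the Heisenberg group of the complex Hilbert space $\ell^2(\Omega)$, that is, the space $\T\times\ell^2(\Omega)$ with the product
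$$(s,x)(t,y)=(st\exp(i\operatorname{Im}\langle x,y\rangle),\,x+y).$$
The use of Heisenberg groups to obtain minimality goes back to Megrelishvili \cite{Me}. We include the short argument for this case.

\begin{lemma}\label{Heis}
The group $N_2$ is metrizable, Weil-complete and minimal.
\end{lemma}

\begin{proof}
The second coordinates of a left Cauchy sequence converge. As $\T$ is compact, the sequence has a cluster point, and so it converges.

Let $\sigma$ be a coarser Hausdorff group topology. It induces the usual topology on $\T$, and $[(s,x),(t,y)]=\exp(2i\operatorname{Im}\langle x,y\rangle)\in\T$. Choose a $\sigma$-neighbourhood $U$ such that all commutators of elements of $U$ have positive real part. For some $r>0$, $U$ contains all $(1,y)$ with $\|y\|\le r$. If $(s,x)\in U$, the numbers $2\operatorname{Im}\langle x,y\rangle$ for these $y$ fill the interval $[-2r\|x\|,2r\|x\|]$. Hence $\|x\|<1/r$. If $V$ is a $\sigma$-neighbourhood with $V^n\sq U$, then $\|x\|<1/(nr)$ for $(s,x)\in V$. So the projection onto $N_2/\T=\ell^2(\Omega)$ is $\sigma$-continuous, and Merson's lemma applies.
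\end{proof}

\begin{proof}[\bf Proof of Theorem C]
Let $N$ be $N_1$ or $N_2$. The group $E$ acts on $N$ by permuting the coordinates, and the action $(E,\nu)\times N\to N$ is continuous, since the stabilizers are $\nu$-open. Let $G=N\rtimes E$, with the product topology $\tau$ in which $E$ is \emph{discrete}. This defines $G_1$ and $G_2$, both of weight $\kappa$.

As $N$ is open in $G$, the group $G_1$ is locally compact and totally disconnected, and $G_2$ is metrizable and Weil-complete. A central element $ne$ of $G_1$ normalizes each factor $S_3$, so $e\in\{1,z\}$. Then $n\in Z(N_1)=\{1\}$. Hence $Z(G_1)=\{1,z\}$.

\smallskip
\emph{$G$ is minimal.} Let $\sigma\sq\tau$ be a Hausdorff group topology. Since $N$ is minimal and complete, $\sigma$ agrees with $\tau$ on $N$, and $N$ is $\sigma$-closed. So the quotient topology $\sigma'$ of $\sigma$ on $E=G/N$ is Hausdorff.

For $p\in\Omega$, let $n_p\in N_1$ have a fixed transposition at $p$ and $1$ elsewhere; in $N_2$ let $n_p=(1,\delta_p)$, with $\delta_p$ the unit vector at $p$. If $g=ne$, then $gn_pg^{-1}$ has support $\{ep\}$ in the first case, and second coordinate $\delta_{ep}$ in the second. The map $g\mapsto gn_pg^{-1}$ from $(G,\sigma)$ to $N$ is continuous. Therefore $\{ne:ep=p\}$ is $\sigma$-open. Thus $\sigma'$ is finer than $\nu$, and it is discrete by Corollary \ref{rigid}. By Merson's lemma, $\sigma=\tau$.

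\smallskip
\emph{$G^\omega$ is not minimal.} Let $\tau_\nu$ be the group topology of $N\rtimes(E,\nu)$ on $G$. It is coarser than $\tau$, and the intersection of its neighbourhoods is $\{1,z\}$. Consider the subgroups
$$D_{n,F}=\{(e_k)\in E^\omega:e_n\in E_F\text{ and }e_k=\chi(e_{k+1})\text{ for all }k<n\}.$$
Since $\chi(E_F)\sq E_F$, the coordinates $e_0,\dots,e_n$ of a member of $D_{n,F}$ all lie in $E_F$, and $D_{n',F'}\sq D_{n,F}$ for $n\le n'$ and $F\sq F'$. If $x\in E^\omega$ and $E_{F'}$ centralizes $x_0,\dots,x_n$, then $x$ normalizes $D_{n,F'}$. By Lemma \ref{E}(a), the groups $D_{n,F}$ are therefore a base of neighbourhoods for a group topology $\theta$ on $E^\omega$. It is coarser than the product of the discrete topologies.

Let $\sigma$ be the coarsest topology on $G^\omega$ that makes continuous both the identity map to $(G,\tau_\nu)^\omega$ and the projection to $(E^\omega,\theta)$. This is a group topology coarser than that of $(G,\tau)^\omega$.

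If $(g_k)$ lies in every $\sigma$-neighbourhood, then $g_k\in\{1,z\}$ and $g_k=\chi(g_{k+1})$ for all $k$. As $\chi(z)=1$, all $g_k$ equal $1$. So $\sigma$ is Hausdorff.

Finally, every $\sigma$-neighbourhood contains some $D_{n,F}$, viewed as a subgroup of $G^\omega$. The projection of $D_{n,F}$ to the coordinate $0$ is $\chi^n(E_F)\ne\{1\}$. Hence the open subgroup $\{(g_k):g_0\in N\}$ of $(G,\tau)^\omega$ is not $\sigma$-open.
\end{proof}

\subsection{Proof of Theorem D}\label{D}

Let $(G,\tau)$ be a topological group. Call a group topology $\rho\sq\tau$ \emph{admissible} if the map
$$(G,\rho)\times(G,\tau)\to(G,\tau),\qquad(g,x)\mapsto gxg^{-1},$$
is continuous. Then $Z(G)$ is $\rho$-closed. Moreover, if $w\to1$ in $\rho$, then $[w,x]\to1$ and $[x,w]\to1$ in $\tau$ for each $x\in G$. In particular,
\begin{equation}\label{central}
\text{if a net converges to $1$ in $\rho$ and to $y$ in $\tau$, then $y\in Z(G)$.}
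\end{equation}
For a minimal group with trivial centre, every admissible topology is Hausdorff and so equals $\tau$. This observation is what underlies Megrelishvili's product theorem \cite{Me}. The next proposition replaces it when the centre is non-trivial.

\begin{proposition}\label{Polish}
Let $(G,\tau)$ be a Polish minimal group with centre $Z$, and let $\rho$ be admissible. Then the canonical map $(G,\rho)\to(G,\tau)/Z$ is continuous.
\end{proposition}

Assuming the contrary, we shall turn a fast $\rho$-null sequence into a coarser Hausdorff topology, in the spirit of the $T$-sequences of Protasov and Zelenyuk \cite{PZ}.

\begin{proof}
The group $Z$ is compact by Fact \ref{facts}(3). Suppose that $V_0$ is a $\tau$-neighbourhood such that $V_0Z$ is not a $\rho$-neighbourhood. This remains true when $\rho$ is made coarser. Fix a bounded right-invariant metric $d$ for $\tau$ and put $\|x\|=d(x,1)$. Then $d(x,y)=\|xy^{-1}\|$, $\|x^{-1}\|=\|x\|$ and $\|xy\|\le\|x\|+\|y\|$.

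\smallskip
\emph{Step 1: we may assume that $\rho$ has a base of symmetric neighbourhoods $W_j\supseteq Z$, $j<\omega$, with $W_{j+1}^2\sq W_j$.}

Replacing each $\rho$-neighbourhood $W$ by $WZ$, we may assume that they all contain $Z$. Fix a countable base of $\tau$ and a countable $\tau$-dense set $D$. For each pair $B',B$ of basic sets select, if there is one, a $\rho$-neighbourhood $W$ with $wB'w^{-1}\sq B$ for all $w\in W$. Recursively choose symmetric $\rho$-neighbourhoods $W_j$ so that $W_{j+1}^2\sq W_j$, each selected set contains some $W_j$, and for all $x\in D$ and $j$ there is $k$ with $xW_kx^{-1}\sq W_j$. Since $G=W_{j+2}D$ and $W_{j+2}^3\sq W_j$, the last property holds for all $x\in G$. So the $W_j$ define a group topology coarser than $\rho$. It is admissible because of the selected sets.

\smallskip
\emph{Step 2: a $\rho$-null sequence.}

Pick $g_n\in W_n\setminus V_0Z$. By Ramsey's theorem and a diagonal argument, we can pass to a subsequence such that
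$$\delta_k=\lim_{m>n\to\infty}d(g_n^k,g_m^k)$$
exists for every $k\in\Z$. We have $\delta_1>0$. Otherwise $g_ng_m^{-1}\to1$ in $\tau$, and by admissibility also $g_m^{-1}g_n=g_m^{-1}(g_ng_m^{-1})g_m\to1$. Then $(g_n)$ converges in the complete group $G$. Its limit lies in $Z$ by (\ref{central}), contrary to $g_n\notin V_0Z$.

For $x\in G$, $k\in\Z$ and a non-empty compact $C\sq G$,
\begin{equation}\label{escape}
\liminf_n d(xg_n^k,C)\ge\delta_k/2.
\end{equation}
Indeed, $d(xg_n^k,g_n^kx)\to0$ and $d(g_n^kx,C)=d(g_n^k,Cx^{-1})$. If infinitely many $g_n^k$ are within distance $r$ of the compact set $Cx^{-1}$, then $\delta_k\le2r$.

\smallskip
\emph{Step 3: ordered products.}

In Steps 4 and 5 we recursively choose integers $m_j\ge1$ and elements $h_j\in G$, for $j\ge1$. For a finitely supported sequence of integers $a=(a_j)_{j\ge1}$ put
$$\Phi(a)=h_1^{a_1}h_2^{a_2}\cdots.$$
Let $P_j$ be the finite set of all $h_1^{a_1}\cdots h_j^{a_j}$ with $|a_i|\le2m_i$ for $i\le j$, and let $P_0=\{1\}$. We shall always require that
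\begin{equation}\label{H}
h_j^k\in W_j\quad\text{and}\quad\|x[h_j^k,y]x^{-1}\|<2^{-j}\qquad\text{for }|k|\le m_j,\ x,y\in P_{j-1}.
\end{equation}
Once $P_{j-1}$ and $m_j$ are fixed, this holds for every $h_j$ in a suitable $\rho$-neighbourhood.

Suppose that $|a_j|,|b_j|\le m_j$ for all $j$, and $a_j=b_j=0$ for $j\le n$. Then
\begin{equation}\label{almost}
\Phi(a)\in W_n\quad\text{and}\quad d(\Phi(a)\Phi(b),\Phi(a+b))\le2^{-n}.
\end{equation}
The first assertion follows from $W_{n+1}W_{n+2}\cdots W_j\sq W_n$. For the second, let $j$ be the last index at which $a$ or $b$ is non-zero. Let $a',b'$ be obtained by setting that coordinate to zero, and put $x=\Phi(a')$, $y=\Phi(b')$. Then
$$\Phi(a)\Phi(b)=\big(x[h_j^{a_j},y]x^{-1}\big)\,xy\,h_j^{a_j+b_j}.$$
By right invariance, the distance in (\ref{almost}) exceeds the corresponding distance for $a',b'$ by at most $2^{-j}$. Induction finishes the proof of (\ref{almost}).

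Minimality of $G$ enters the remaining steps through the following claim.

\begin{claim}\label{transfer}
Let $A$ be a topological Abelian group and $\Psi:A\to G$ a map with $\Psi(0)=1$. Suppose that
\begin{itemize}
\item[(i)] $\Psi(u)\to1$ in $\rho$ as $u\to0$;
\item[(ii)] $d(\Psi(u)\Psi(u'),\Psi(u+u'))\to0$ as $u,u'\to0$;
\item[(iii)] if a net $(u_\lambda)$ tends to $0$ and $\Psi(u_\lambda)\to y\in Z$ in $\tau$, then $y=1$.
\end{itemize}
Then $\Psi:A\to(G,\tau)$ is continuous at $0$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $v,v'\to1$ in $\tau$, let $u,u'\to0$, and fix $x\in G$. We have
\begin{align*}
v\Psi(u)\,v'\Psi(u')&=v\cdot\Psi(u)v'\Psi(u)^{-1}\cdot\Psi(u)\Psi(u')\Psi(u+u')^{-1}\cdot\Psi(u+u'),\\
(v\Psi(u))^{-1}&=\Psi(u)^{-1}v^{-1}\Psi(u)\cdot(\Psi(-u)\Psi(u))^{-1}\cdot\Psi(-u),\\
x\,v\Psi(u)\,x^{-1}&=xvx^{-1}\cdot[x,\Psi(u)]\cdot\Psi(u).
\end{align*}
By (i), (ii) and admissibility, in each line all factors but the last tend to $1$ in $\tau$. So the sets $V\Psi(U)$, with $V$ a $\tau$-neighbourhood and $U$ a neighbourhood in $A$, form a base of neighbourhoods for a group topology $\tau'\sq\tau$.

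If $y$ lies in all these sets, then $\Psi(u_\lambda)\to y$ in $\tau$ for some net $u_\lambda\to0$. By (i) and (\ref{central}), $y\in Z$, and $y=1$ by (iii). Thus $\tau'$ is Hausdorff, and $\tau'=\tau$ by minimality. So every $\tau$-neighbourhood contains some $\Psi(U)$.
\end{proof}

Below, $e_j$ denotes the sequence with $1$ in place $j$ and $0$ elsewhere.

\smallskip
\emph{Step 4: the case $\delta:=\inf_{k\ne0}\delta_k>0$.}

Put $m_j=j$. Using (\ref{escape}), take $h_j=g_n$ with $n$ so large that (\ref{H}) holds and
$$d(xh_j^k,Z)\ge\delta/3\qquad\text{for }x\in P_{j-1},\ 0<|k|\le j.$$
Let $A$ be the group of finitely supported integer sequences, with basic neighbourhoods
$$U_n=\{a:|a_j|\le j/n\text{ for all }j\},\qquad n\ge1.$$
Members of $U_{n+1}$ vanish in the first $n$ places, so $\Psi=\Phi$ satisfies (i) and (ii) by (\ref{almost}). It satisfies (iii), since $d(\Phi(a),Z)\ge\delta/3$ for every non-zero $a\in U_1$. But $e_j\to0$ in $A$, while $\|\Phi(e_j)\|\ge\delta/3$. This contradicts Claim \ref{transfer}.

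\smallskip
\emph{Step 5: the case $\inf_{k\ne0}\delta_k=0$.}

We arrange, in addition to (\ref{H}), that $m_j\ge2$ and
\begin{equation}\label{H2}
\|xh_j^{m_j}x^{-1}\|<2^{-j}\ \text{ for }x\in P_{j-1},\qquad d(h_j,h_i)\ge\delta_1/3\ \text{ for }i<j.
\end{equation}
Given $P_{j-1}$, choose $\varepsilon>0$ such that $\|y\|<\varepsilon$ implies $\|xyx^{-1}\|<2^{-j}$ for all $x\in P_{j-1}$. Choose $k\ne0$ with $\delta_k<\varepsilon/2$ and put $m_j=2|k|$. For fixed $n$, admissibility shows that $g_n^{-1}$ commutes with the sequence $(g_m)_m$ modulo $\tau$-null sequences. Hence
$$d\big((g_n^{-1}g_m)^k,\,g_m^kg_n^{-k}\big)\to0\qquad(m\to\infty).$$
Take $h_j=g_n^{-1}g_m$, with $n$ large and then $m$ sufficiently large. Then (\ref{H}) holds and $\|h_j^k\|<\varepsilon/2$, which gives the first half of (\ref{H2}). The second half follows from (\ref{escape}).

Let $L=\bigoplus_j\Z(m_j)$. Represent its elements by sequences with $0\le a_j<m_j$, and write $a\oplus b$ for their sum in $L$. If $a,b\in L$ vanish in the first $n$ places, then $d(\Phi(a+b),\Phi(a\oplus b))\le2^{-n}$. This follows by the induction used for (\ref{almost}): reducing the last exponent modulo $m_j$ moves the product by $0$ or by $\|xh_j^{m_j}x^{-1}\|$, where $x\in P_{j-1}$.

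Put $A=L\times Z$, written additively, and $\Psi(a,y)=\Phi(a)y$. Let $A_n$ be the subgroup of those $(a,y)$ with $a_1=\dots=a_n=0$. For $n\ge1$ and $u,u'\in A_n$ we obtain
\begin{equation}\label{almost2}
\Psi(u)\in W_{n-1}\quad\text{and}\quad d(\Psi(u)\Psi(u'),\Psi(u+u'))\le2^{1-n}.
\end{equation}
Applying this to $u-u'$ and $u'$, and using right invariance, we get
\begin{equation}\label{diff}
\big|\,\|\Psi(u-u')\|-d(\Psi(u),\Psi(u'))\,\big|\le2^{1-n}.
\end{equation}
Hence the sets $O_n=\{u\in A_n:\|\Psi(u)\|<2^{-n}\}$ satisfy $O_{n+2}-O_{n+2}\sq O_n$. Their intersection is $\{0\}$, so they define a Hausdorff group topology $\theta_0$ on $A$. By (\ref{H2}) and (\ref{diff}), for large $n$ we have $(e_j,1)-(e_i,1)\notin O_n$ whenever $j>i>n$. So $(A,\theta_0)$ is not precompact.

Apply Lemma \ref{relPS} to the projection $A\to\prod_j\Z(m_j)$. It gives a Hausdorff group topology $\theta\subsetneq\theta_0$ in which all $A_n$ are open. On $(A,\theta)$, the map $\Psi$ satisfies (i) and (ii) by (\ref{almost2}).

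To check (iii), let $u_\lambda\to0$ in $\theta$ and $\Psi(u_\lambda)\to y\in Z$. Then $u_\lambda-(0,y)$ is eventually in each $A_n$, and
$$\Psi(u_\lambda-(0,y))=\Psi(u_\lambda)y^{-1}\to1.$$
So $u_\lambda\to(0,y)$ in $\theta_0$, hence in $\theta$. As $\theta$ is Hausdorff, $y=1$.

By Claim \ref{transfer}, every $O_n$ is a $\theta$-neighbourhood. Thus $\theta=\theta_0$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem D]
Let $(P,\tau)=\prod_{i\in I}(G_i,\tau_i)$ be a product as in the theorem. Put $Z_i=Z(G_i)$ and $Z=\prod_iZ_i$; these groups are compact. Let $\sigma\sq\tau$ be a Hausdorff group topology, and let $\rho_i\sq\tau_i$ be the quotient of $\sigma$ under the projection $P\to G_i$.

By minimality, $\sigma$ induces $\tau_i$ on the normal subgroup $G_i$. So conjugation $(P,\sigma)\times(G_i,\tau_i)\to(G_i,\tau_i)$ is continuous. It factors through the open projection $(P,\sigma)\to(G_i,\rho_i)$, and hence $\rho_i$ is admissible.

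The map $(G_i,\rho_i)\to(G_i,\tau_i)/Z_i$ is continuous. If $G_i$ is Polish, this is Proposition \ref{Polish}. In the other two cases $(G_i,\tau_i)/Z_i$ is minimal, while the coarser topology of $(G_i,\rho_i)/Z_i$ is Hausdorff, because $Z_i$ is $\rho_i$-closed.

It follows that $\sigma$ and $\tau$ have the same quotient on $P/Z=\prod_iG_i/Z_i$. They also agree on the compact group $Z$. By Merson's lemma, $\sigma=\tau$.
\end{proof}

\section{Final comments and questions}\label{final}

Theorem C shows that the implication (c) $\to$ (b) of Corollary \ref{precompact} fails without precompactness, while (b) $\to$ (c) always holds by Theorem A. The implication (b) $\to$ (a) survives at least when $Z(\wt G)$ is metrizable.

\begin{proposition}\label{test}
Let $G$ be a sequentially complete minimal group, and let $\lambda$ be an infinite cardinal not smaller than the weight of $Z(\wt G)$. If $G^\lambda$ is minimal, then all powers of $G$ are minimal.
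\end{proposition}

\begin{proof}
By Theorem A we may assume that $G$ is complete, so that $Z=Z(G)$ is compact. Let $\sigma$ be a Hausdorff group topology on $G^I$ coarser than the product topology, and fix $i_0\in I$. It suffices to show that the $i_0$-th projection is $\sigma$-continuous.

Let $\mathcal O$ be a base of neighbourhoods in $Z$ of size at most $\lambda$. The two topologies agree on $Z^I$. So for $i\in I$ and $O\in\mathcal O$ there is a $\sigma$-neighbourhood $U_{i,O}$ such that $y_i\in O$ for all $y\in U_{i,O}^2\cap Z^I$. It contains $G^{I\setminus F(i,O)}$ for some finite set $F(i,O)$. Choose $J\ni i_0$ of size at most $\lambda$ such that $F(i,O)\sq J$ for all $i\in J$ and $O\in\mathcal O$.

The $\sigma$-closure of $M=G^{I\setminus J}$ centralizes $G^J$, so it has the form $Y\times M$ with $Y\le Z^J$. For $i\in J$ and $O\in\mathcal O$ we have $Y\sq U_{i,O}M\sq U_{i,O}^2$. Hence $Y$ is trivial and $M$ is $\sigma$-closed. Since $G^J$ is minimal, the quotient of $\sigma$ on $G^I/M=G^J$ is the product topology. So the $i_0$-th projection is $\sigma$-continuous.
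\end{proof}

We have not been able to remove the dependence on the centre.

\begin{question}
Let $G$ be a complete minimal group such that $G^\omega$ is minimal. Are all powers of $G$ minimal?
\end{question}

In ZFC alone, Theorems C and D leave exactly one weight undecided. Our construction does not reach it, because Fact \ref{Pr} can fail for $\omega_1$ \cite{Ga}.

\begin{question}
Is there, in ZFC, a complete minimal group of weight $\omega_1$ with a non-minimal power?
\end{question}

Finally, the group $G_1$ is locally compact and $G_2$ is metrizable, but neither has both properties.

\begin{question}
Is every product of discrete minimal groups minimal? By Theorem D, this is true when all the factors are countable.
\end{question}

\end{document}
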